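\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\cC}{\mathcal C}
\newcommand*{\cD}{\mathcal D}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cG}{\mathcal G}
\newcommand*{\cS}{\mathcal S}
\newcommand*{\bbN}{\mathbb N}
\newcommand*{\bbR}{\mathbb R}
\newcommand*{\EE}{\mathsf E}
\newcommand*{\PP}{\mathsf P}
\newcommand*{\QQ}{\mathsf Q}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Locally optimal couplings of Feller processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{optimal Markovian coupling, Feller process, optimal transport, Bellman principle, Markov selection}
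\subjclass[2020]{60J25, 60J76, 49Q22, 93E20}

\begin{abstract}
This paper settles the question of whether two Feller processes always have a Markov coupling that minimises, at every pair of states, the infinitesimal rate of change of a given cost. They do not: we construct a planar Feller martingale for which no such coupling exists for the quadratic cost. We also show that, for L\'evy-type processes and smooth costs, failure is confined to an explicit meagre set in which the processes spend no time. Off this set a single strong Markov coupling is optimal to first order among all couplings, Markov or not, and we give a formula for the optimal rate. The exceptional set is empty when the diffusion matrices are continuous, and in particular for pure-jump processes. Even then the optimal coupling cannot always be chosen to be Feller.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be conservative Feller processes on $\bbR^d$ and $\bbR^{d'}$, with laws $\PP_x$ and $\PP'_y$. We realise $Z=(X,Y)$ as the coordinate process on the product $\Omega$ of the two Skorokhod spaces and put $\cF_t:=\sigma(Z_s:s\le t)$. A \textit{Markov coupling} is a Borel family $\QQ=(\QQ_z)$ of laws on $\Omega$, indexed by $z=(x,y)$, such that $\QQ_z$ has marginals $\PP_x$ and $\PP'_y$ and $Z$ is a time-homogeneous Markov process. It is a \textit{Feller coupling} if $Z$ is also a Feller process.

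For two Brownian motions, the standard choice is the synchronous coupling when the cost is $|x-y|^2$ and the mirror coupling when the cost is a concave increasing function of $|x-y|$. Both can be found by applying the generator of a coupling to the cost and minimising the result separately at each state. We study how far this procedure extends.

\subsection{Problems}
Fix a continuous cost $c:\bbR^{d+d'}\to[0,\infty)$. A member $\QQ$ of a class of couplings is \textit{locally optimal at $z$} in that class if
\begin{equation}
\label{eq:locopt}
\liminf_{t\downarrow0}\frac1t\left(\EE^{\QQ}_z[c(Z_t)]-\EE^{\tilde\QQ}_z[c(Z_t)]\right)\le0\qquad\text{for every $\tilde\QQ$ in the class.}
\end{equation}
If both expectations are differentiable at $t=0$, this compares the two generators applied to $c$. We use the weak form~\eqref{eq:locopt} so that the counterexamples do not depend on a convention about these derivatives. In the existence theorem the derivative does exist. The problems are the following.
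\begin{enumerate}
\item[\textbf{(M)}] Is there a Markov coupling that is locally optimal at every $z$ among Markov couplings?
\item[\textbf{(F)}] Is there a Feller coupling that is locally optimal at every $z$ among Feller couplings?
\end{enumerate}
This notion of optimality goes back to Chen~\cite{Chen}. Existence for general Markov or Feller processes is recorded as an open problem by Lim and Ooi~\cite{LimOoi}.

\subsection{Results}
Fix a smooth, radially non-increasing function $\chi$ with $\chi(u)=1$ for $|u|\le1$ and $\chi(u)=0$ for $|u|\ge2$, and let $\chi_r:=\chi(\cdot/r)$. We call $X$ a \textit{L\'evy-type process} if the domain of its generator $A$ contains $C^2_c$ and, for $f\in C^2_c$,
\begin{equation}
\label{eq:gen}
\begin{split}
Af(x)={}&b(x)\cdot\nabla f(x)+\tfrac12\tr\left(a(x)\nabla^2f(x)\right)\\
&+\int_{u\ne0}\left(f(x+u)-f(x)-\chi(u)\,u\cdot\nabla f(x)\right)\nu(x,\dd u),
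\end{split}
\end{equation}
where $(b(x),a(x),\nu(x,\cdot))$ is a L\'evy triplet. Up to a killing term, every Feller generator whose domain contains $C_c^\infty$ is of this kind~\cite[Ch.~2]{BSW}. From now on $X$ and $Y$ are L\'evy-type processes, and objects attached to $Y$ carry a prime.

\subsubsection{Both problems have a negative answer}

\begin{theorem}
\label{thm:no}
Let $d=d'=2$ and $c(x,y)=|x-y|^2$.
\begin{enumerate}[(a)]
\item There is a L\'evy-type martingale with bounded jumps, whose generator maps $C_c^\infty$ into itself, such that Problem~\textbf{(M)} has no solution for two copies of it.
\item Problem~\textbf{(F)} has no solution for two copies of the planar diffusion $\dd X_t=X_t\,\dd B_t$, where $B$ is a real Brownian motion.
\end{enumerate}
\end{theorem}

\subsubsection{An optimal strong Markov coupling exists off an exceptional set}
We assume that $c(x,y)\le w(x)+w'(y)$ for continuous functions $w,w'\ge1$ such that
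\begin{equation}
\label{eq:tail}
\lim_{R\to\infty}\limsup_{t\downarrow0}\,\sup_{x\in K}\frac1t\,\EE_x\left[w(X_t);|X_t|>R\right]=0\qquad\text{for every compact $K$,}
\end{equation}
and likewise for $Y$ and $w'$. For bounded costs this is no restriction (Lemma~\ref{lem:basic}). For the quadratic cost it holds if, for some $p>2$, we have $\EE_x|X_t-x|^p=O(t)$ locally uniformly in $x$, and likewise for $Y$.

For a matrix $\alpha$ define
\begin{equation}
\label{eq:e}
e_t(x,\alpha):=\frac1t\,\EE_x\int_0^t\left(|a(X_s)-\alpha|\wedge1\right)\dd s.
\end{equation}
We call $x$ \textit{regular} if $e_t(x,a(x))\to0$ as $t\downarrow0$, and we call $z=(x,y)$ regular if both $x$ and $y$ are. Every continuity point of $a$ is regular. The irregular points form a meagre set in which $X$ almost surely spends zero time (Lemma~\ref{lem:regular}).

Let $\Pi_t(z)$ be the set of all couplings of the laws of $X_t$ under $\PP_x$ and of $Y_t$ under $\PP'_y$, and let
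$$
W_t(z):=\min_{\gamma\in\Pi_t(z)}\int c\,\dd\gamma.
$$
No coupling of the processes has expected cost below $W_t(z)$ at time $t$. If $c$ is $C^2$ near $z=(x,y)$, let $M$ be the matrix $(\partial_{x_i}\partial_{y_j}c(z))$ and put
\begin{align}
k_z(u,v)&:=c(x+u,y+v)-c(x+u,y)-c(x,y+v)+c(x,y),\nonumber\\
\theta(z)&:=A[c(\cdot,y)](x)+A'[c(x,\cdot)](y)-\big\|a(x)^{1/2}Ma'(y)^{1/2}\big\|_*+\inf_\pi\int k_z\,\dd\pi.
\label{eq:theta}
\end{align}
Here $A$ and $A'$ act by formula~\eqref{eq:gen}, $\|\cdot\|_*$ is the sum of the singular values, and $\pi$ ranges over the measures on $(\bbR^d\setminus\{0\})\times(\bbR^{d'}\setminus\{0\})$ whose marginals are at most $\nu(x,\cdot)$ and $\nu'(y,\cdot)$.

\begin{theorem}
\label{thm:yes}
Let $X$ and $Y$ be L\'evy-type processes and assume~\eqref{eq:tail}. There is a Markov coupling $\QQ$, strong Markov with respect to $(\cF_t)$, such that
\begin{equation}
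\label{eq:main}
\lim_{t\downarrow0}\frac{\EE^\QQ_z[c(Z_t)]-c(z)}t=\lim_{t\downarrow0}\frac{W_t(z)-c(z)}t=\theta(z)
\end{equation}
at every regular $z$ near which $c$ is $C^2$. If $X$ and $Y$ have the same semigroup and $c$ vanishes on the diagonal, then $\QQ$ can be chosen so that, in addition, $\QQ_{(x,x)}[X=Y]=1$ for all $x$.
\end{theorem}

For the quadratic cost, this coupling also attains the best exponential rate of contraction.

\begin{corollary}
\label{cor:rate}
Let $c(x,y)=|x-y|^2$ and assume~\eqref{eq:tail}. Suppose that
$$
\EE_x|X_t-x|^2\le Ct(1+|x|^2)\quad\text{and}\quad|\EE_xX_t-x|\le Ct(1+|x|)
$$
for all $x$ and $t\le1$, and likewise for $Y$. For $\kappa\in\bbR$ the following are equivalent:
\begin{enumerate}[(i)]
\item $W_t(z)\le e^{-\kappa t}c(z)$ for all $t$ and $z$;
\item $\theta(z)\le-\kappa c(z)$ for all regular $z$;
\item $\EE^\QQ_z[c(Z_t)]\le e^{-\kappa t}c(z)$ for all $t$ and $z$, with $\QQ$ from Theorem~\ref{thm:yes}.
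\end{enumerate}
\end{corollary}

\begin{remarks}
\begin{enumerate}[(i)]
\item Suppose that $a$ and $a'$ are continuous. This is automatic for diffusions and for pure-jump processes of L\'evy type. Theorem~\ref{thm:yes} then solves Problem~\textbf{(M)} for every $C^2$ cost satisfying~\eqref{eq:tail}. For two copies of one process it also covers metrics that are $C^2$ off the diagonal, such as $1-e^{-|x-y|}$.
\item Theorem~\ref{thm:yes} needs no ellipticity and no modulus of continuity, and $C_c^\infty$ need not be a core. By Theorem~\ref{thm:no}, the word ``regular'' cannot be deleted and ``strong Markov'' cannot be improved to ``Feller''. Our counterexamples are planar, and we do not decide whether there is one on the line for the quadratic cost.
\item For jump processes with finite jump rates, existence is due to Chen~\cite{Chen} and Zhang~\cite{Zhang}, whose results need no smoothness of the cost. Chen also found optimal coupling operators for classes of diffusions. Kang and Lim~\cite{KangLim} treated L\'evy processes with the quadratic cost, and Lim and Ooi~\cite{LimOoi} extended the optimality of that coupling from Feller to co-adapted competitors. Kendall, Majka and Mijatovi\'c~\cite{KMM} treated concave costs for a class of real L\'evy processes of finite activity. These results for L\'evy processes give optimality at all horizons, which we do not claim.
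\item Derivatives of transport costs were studied by Veysseire~\cite{Veysseire} and, for pure-jump and piecewise deterministic processes, by Alfonsi, Corbetta and Jourdain~\cite{ACJ}. The third term of~\eqref{eq:theta} is the classical Gaussian transport term~\cite{OP}. Two standard techniques enter the proof of Theorem~\ref{thm:yes}: passing to the limit in couplings built on a time grid (see e.g.~\cite{vR}), and Krylov's Markov selection~\cite{Krylov}.
\end{enumerate}
\end{remarks}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects short-time estimates and a selection lemma. Section~\ref{sec:transport} computes the first-order behaviour of $W_t$, allowing the starting point to move with $t$. Section~\ref{sec:coupling} proves Theorem~\ref{thm:yes} and Corollary~\ref{cor:rate}, and Section~\ref{sec:counter} proves Theorem~\ref{thm:no}. Two lemmas of a standard nature are proved in Appendix~\ref{sec:app}.

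\section{Preliminaries}
\label{sec:prelim}

We write $\gamma f$ for $\int f\,\dd\gamma$.

\subsection{The characteristics and the regular points}
The operator $A$ is closed. By the closed graph theorem, for each compact $K$ we have
\begin{equation}
\label{eq:closed}
\|Af\|_\infty\le C_K\|f\|_{C^2}\qquad\text{for all $f\in C^2$ supported in $K$.}
\end{equation}
Hence $L_x\varphi:=A[\varphi(\cdot-x)](x)$ is continuous in $x$ for every $\varphi\in C^2_c$. Taking for $\varphi(u)$ the functions $u_i\chi(u)$, $\chi_r(u)$ and $u_iu_j\chi_r(u)$, we see that $b(x)$, $\int(1-\chi_r)\,\dd\nu(x,\cdot)$ and
\begin{equation}
\label{eq:ar}
a_r(x):=a(x)+\int uu^\top\chi_r(u)\,\nu(x,\dd u)
\end{equation}
are continuous in $x$. In particular the characteristics are locally bounded, and $a_r\downarrow a$ pointwise as $r\downarrow0$.

\begin{lemma}
\label{lem:basic}
For every compact $K$ we have $\sup_{x\in K}\EE_x[|X_t-x|^2\wedge1]\le C_Kt$. Condition~\eqref{eq:tail} holds for constant $w$.
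\end{lemma}

\begin{proof}
The first claim follows from $|u|^2\wedge1\le|u|^2\chi(u)+1-\chi(u)$, Dynkin's formula and~\eqref{eq:closed}. Now let $\chi_R=1$ near $K$. For $x\in K$,
$$
t^{-1}\PP_x[|X_t|>2R]\le t^{-1}\left(\chi_R(x)-\EE_x\chi_R(X_t)\right),
$$
and the right-hand side converges uniformly to $-A\chi_R(x)=\int(1-\chi_R(x+u))\,\nu(x,\dd u)$ as $t\downarrow0$. These continuous functions decrease to zero as $R\to\infty$, and Dini's theorem makes the convergence uniform on $K$.
\end{proof}

\begin{lemma}
\label{lem:regular}
Continuity points of $a$ are regular, and the irregular points form a meagre Borel set. For every $x$ and almost every $s>0$, the point $X_s$ is $\PP_x$-a.s.\ regular.
\end{lemma}

\begin{proof}
The first claim follows from the right-continuity of paths. The function $a$ is a pointwise limit of continuous functions, so its discontinuities form a meagre set. The set of regular points is Borel because $e_t$ is continuous in $t>0$.

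For each path, almost every $s$ is a Lebesgue point of $s\mapsto a(X_s)$. By Fubini's theorem and the Markov property, for almost every $s$ the point $X_s$ a.s.\ belongs to the set of $\tilde x$ for which time $0$ is $\PP_{\tilde x}$-a.s.\ a right Lebesgue point. Such points are regular, by bounded convergence.
\end{proof}

\subsection{Short-time behaviour}
The next lemma describes the increment of $X$ on the scales $1$ and $\sqrt t$.

\begin{lemma}
\label{lem:short}
Let $x_n\to x$ and $t_n\to0$, and let $\mu_n$ be the law of $X_{t_n}-x_n$ under $\PP_{x_n}$.
\begin{enumerate}[(a)]
\item If $\varphi_n\to\varphi$ in $C^2$ with a common compact support, then $t_n^{-1}(\mu_n\varphi_n-\varphi_n(0))\to L_x\varphi$. In particular $\mu_n/t_n\to\nu(x,\cdot)$ vaguely on $\bbR^d\setminus\{0\}$, and $t_n^{-1}\int uu^\top\chi_r\,\dd\mu_n\to a_r(x)$.
\item If also $e_{t_n}(x_n,a(x))\to0$, then the image of $\mu_n$ under $u\mapsto u/\sqrt{t_n}$ converges weakly to the normal law $N(0,a(x))$.
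\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Dynkin's formula the quotient equals $t_n^{-1}\int_0^{t_n}\EE_{x_n}A[\varphi_n(\cdot-x_n)](X_s)\,\dd s$. By~\eqref{eq:closed}, the function under the expectation converges uniformly to $A[\varphi(\cdot-x)]\in C_0$. Strong continuity of the semigroup gives the claim.

(b) The process $X$ is a semimartingale with differential characteristics $(b,a,\nu)$ evaluated along its path~\cite[Ch.~2]{BSW}. Let $\zeta$ be its exit time from the open unit ball centred at $x$. Dynkin's formula for $\chi_{1/2}(\cdot-x)$ gives $\PP_{x_n}[\zeta\le t_n]=O(t_n)$.

Fix $r\in(0,1)$. The increment $X_{t_n\wedge\zeta}-x_n$ is the sum of four terms: a drift of size $O(t_n)$; the jumps larger than $r$, which are absent with probability $1-O(t_n)$; the compensated sum $J_n$ of the other jumps; and the terminal value $N_n$ of a continuous martingale. The hypothesis, the local boundedness of $a$ and the continuity of $a_r$ imply
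$$
\frac1{t_n}\EE_{x_n}|J_n|^2\le\frac1{t_n}\EE_{x_n}\int_0^{t_n\wedge\zeta}\tr(a_r-a)(X_s)\,\dd s\longrightarrow\tr(a_r-a)(x),
$$
and the limit tends to zero with $r$. The bracket $S_n:=t_n^{-1}\int_0^{t_n\wedge\zeta}a(X_s)\,\dd s$ of $N_n/\sqrt{t_n}$ is bounded and converges to $a(x)$ in probability. Since
$$
\EE_{x_n}\exp\left(i\xi\cdot N_n/\sqrt{t_n}+\xi^\top S_n\xi/2\right)=1\qquad\text{for all $\xi\in\bbR^d$,}
$$
the law of $N_n/\sqrt{t_n}$ converges to $N(0,a(x))$. Now let $r\downarrow0$.
\end{proof}

\subsection{Estimates that hold for all couplings}
Fix a countable set $\cG\subset C^2_c(\bbR^{d+d'})$ such that every function in $C^2_c$ is the $C^2$-limit of a sequence in $\cG$ with a common compact support.

\begin{lemma}
\label{lem:all}
\begin{enumerate}[(a)]
\item If $g\in C^2$ is supported in a compact set $K$, then $|\gamma g-g(z)|\le C_K\|g\|_{C^2}\,t$ for all $z$, $t>0$ and $\gamma\in\Pi_t(z)$.
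\item For every compact $K$,
$$
\lim_{R\to\infty}\limsup_{t\downarrow0}\sup_{z\in K,\,\gamma\in\Pi_t(z)}\frac1t\int_{|(\tilde x,\tilde y)|>R}\left(w(\tilde x)+w'(\tilde y)\right)\gamma(\dd\tilde x,\dd\tilde y)=0.
$$
\item Let $c$ be $C^2$ near $z$ and let $\varepsilon>0$. There is $g\in\cG$ such that, for all $\tilde z$ close to $z$, all small $t$ and all $\gamma\in\Pi_t(\tilde z)$,
$$
|\gamma(c-g)-(c-g)(\tilde z)|\le\varepsilon t.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K$ lie in the ball of radius $R$ about the origin. If $|x|>2R$, then $g(z)=0$ and $\gamma|g|\le\|g\|_\infty\EE_x\chi_R(X_t)\le\|g\|_\infty\|A\chi_R\|_\infty t$. The case $|y|>2R$ is the same. Otherwise write $g(x+u,y+v)-g(x,y)$ as the sum of $g(x+u,y)-g(x,y)$, $g(x,y+v)-g(x,y)$ and a mixed difference. The first two terms are controlled by~\eqref{eq:closed}. The third is at most $C\|g\|_{C^2}(|u|\wedge1)(|v|\wedge1)$ in modulus, so Lemma~\ref{lem:basic} and the Cauchy--Schwarz inequality apply.

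(b) For $R_1<R$, the integral of $w$ is at most
$$
\EE_x[w(X_t);|X_t|>R_1]+\PP'_y[|Y_t|>R-R_1]\max_{|\tilde x|\le R_1}w(\tilde x).
$$
Apply~\eqref{eq:tail}, choosing first $R_1$ and then $R$. The integral of $w'$ is treated symmetrically.

(c) Let $c$ be $C^2$ on the ball of radius $3r$ about $z$. Given $\eta\in(0,1)$ and $R$, choose $\tilde c\in C_c^\infty$ with $0\le\tilde c\le c+1$ everywhere and $|\tilde c-c|\le\eta$ on $\{|\cdot|\le R\}$. Put $g_0:=\tilde c+(c-\tilde c)\chi_r(\cdot-z)\in C^2_c$. Then $g_0=c$ within distance $r$ of $z$. For $|\tilde z-z|\le r/2$,
$$
\gamma|c-g_0|\le\eta\,\gamma\left(|\cdot-\tilde z|\ge r/2\right)+\int_{|\cdot|>R}(c+1)\,\dd\gamma.
$$
By Lemma~\ref{lem:basic} and part~(b), we can choose $\eta$ and $R$ so that this is at most $\varepsilon t/2$ for small $t$. By part~(a), we may replace $g_0$ by a nearby $g\in\cG$.
\end{proof}

We also need to approximate partial couplings.

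\begin{lemma}
\label{lem:sub}
Let Radon measures $\lambda_n\to\lambda$ and $\lambda_n'\to\lambda'$ converge vaguely on open sets $U\subset\bbR^d$ and $U'\subset\bbR^{d'}$. Let $\pi$ have compact support in $U\times U'$ and marginals at most $\lambda$ and $\lambda'$. Then there are measures $\pi_n$, carried by a fixed compact subset of $U\times U'$, with marginals at most $\lambda_n$ and $\lambda'_n$, that converge weakly to $\pi$.
\end{lemma}

\subsection{Markov selection}
\label{subsec:selection}
The couplings of $\PP_x$ and $\PP'_y$ form a weakly compact set of laws on $\Omega$. On this set,
\begin{equation}
\label{eq:lusin}
Q\mapsto\EE^Q\left[\Phi(\alpha(X),\beta(Y))\right]\quad\text{is continuous}
\end{equation}
whenever $\Phi$ is bounded and continuous and $\alpha,\beta$ are Borel maps from the path spaces to Euclidean spaces. Indeed, by the theorems of Lusin and Tietze, $\alpha$ and $\beta$ agree with continuous maps outside sets of arbitrarily small probability, and these probabilities do not depend on the coupling.

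Call a coupling \textit{co-adapted} if $f(X_t)-\int_0^tAf(X_s)\,\dd s$ is an $(\cF_t)$-martingale for every $f$ in the domain of $A$, and likewise for $Y$. Let $\cS$ be a countable set of pairs $(\varphi,\psi)$, where $\varphi$ is bounded and continuous and $\psi(z)$ is a bounded continuous function of $(z,a(x),a'(y))$. Denote by $\cC(z)$ the set of co-adapted couplings of $\PP_x$ and $\PP'_y$ under which
\begin{equation}
\label{eq:super}
\varphi(Z_t)-\int_0^t\psi(Z_s)\,\dd s\quad\text{is a supermartingale for every $(\varphi,\psi)\in\cS$.}
\end{equation}
By right-continuity, \eqref{eq:super} is equivalent to the inequalities
\begin{equation}
\label{eq:test}
\EE^Q\left[F\left(\varphi(Z_t)-\varphi(Z_s)-\int_s^t\psi(Z_r)\,\dd r\right)\right]\le0,
\end{equation}
where $s<t$ are rational and $F\ge0$ is a bounded continuous function of the values of $Z$ at finitely many rational times in $[0,s]$. Countably many such $F$ suffice. Since the graphs of $A$ and $A'$ are separable, co-adaptedness is also expressed by countably many inequalities of this form. By~\eqref{eq:lusin} and Fubini's theorem, the left-hand side of~\eqref{eq:test} is continuous on the set of couplings. Hence $\cC(z)$ is compact.

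\begin{lemma}
\label{lem:krylov}
Suppose that $\cC(z)\ne\emptyset$ for every $z$, and let $f_1$ be bounded and continuous. There is a strong Markov coupling $\QQ$ such that, for every $z$, the law $\QQ_z$ belongs to $\cC(z)$ and minimises $\EE\int_0^\infty e^{-t}f_1(Z_t)\,\dd t$ over $\cC(z)$.
\end{lemma}

\section{Transport}
\label{sec:transport}

In this section we identify $\theta$ as the derivative of the transport cost. The construction of the coupling requires this for moving starting points. The appropriate notion of convergence is measured by
\begin{equation}
\label{eq:D}
D(t,\tilde z;z):=t+|\tilde z-z|+e_t(\tilde x,a(x))+e'_t(\tilde y,a'(y)).
\end{equation}
Note that $z$ is regular exactly when $D(t,z;z)\to0$ as $t\downarrow0$.

\begin{proposition}
\label{prop:transport}
Let $c$ be $C^2$ near $z$. Then $\theta(z)$ is finite. If $D(t_n,z_n;z)\to0$, then
$$
\frac{W_{t_n}(z_n)-c(z_n)}{t_n}\longrightarrow\theta(z).
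$$
\end{proposition}

\begin{proof}
We omit the arguments $x$ and $y$ from $a,a_r,\nu$ and $a',a'_r,\nu'$, and write $k=k_z$ and $k_n=k_{z_n}$. Let $\mu_n$ and $\mu_n'$ be the laws of the increments, as in Lemma~\ref{lem:short}. Put $B_r:=\{|u|\le r,|v|\le r\}$. Taylor's formula gives a function $\omega$ with $\omega(0+)=0$ such that, for small $r$ and then large $n$,
\begin{equation}
\label{eq:taylor}
|k_n(u,v)-u^\top Mv|\le\omega(r)|u||v|\qquad\text{on $B_r$.}
\end{equation}
Moreover $|k_n(u,v)|\le C(w(x_n+u)+w'(y_n+v))$ everywhere, and $k_n\to k$ locally uniformly. The corresponding bounds hold for $k$.

Lemma~\ref{lem:short}(a) and~\eqref{eq:tail} give $\int_{|u|>r}w(x+u)\,\nu(\dd u)<\infty$, and the same for $\nu'$. It follows that the first two terms of~\eqref{eq:theta} are finite and that $\int|k|\,\dd\pi$ is bounded over the admissible $\pi$. So $\theta(z)$ is finite.

\smallskip\noindent\textbf{The marginal terms.}
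For a coupling $\gamma_n$ of $\mu_n$ and $\mu_n'$, the expected increase of the cost is
$$
\int\left(c(x_n+u,y_n)-c(z_n)\right)\mu_n(\dd u)+\int\left(c(x_n,y_n+v)-c(z_n)\right)\mu'_n(\dd v)+\gamma_nk_n.
$$
Split $c(x_n+\cdot,y_n)$ using $\chi_r$ and $1-\chi_r$ for a small $r$. Lemma~\ref{lem:short}(a) applies to the first part. Vague convergence and~\eqref{eq:tail} apply to the second. Thus the first integral, divided by $t_n$, tends to $A[c(\cdot,y)](x)$. The second is analogous.

Call a matrix $\Gamma$ admissible if $\Sigma_\Gamma:=\left(\begin{smallmatrix}a&\Gamma\\\Gamma^\top&a'\end{smallmatrix}\right)$ is positive semidefinite. These are the matrices $a^{1/2}Sa'^{1/2}$ with $S$ a contraction, so the minimum of $\tr(M^\top\Gamma)$ over them is $-\|a^{1/2}Ma'^{1/2}\|_*$. It remains to prove
\begin{equation}
\label{eq:inter}
\frac1{t_n}\min_{\gamma_n}\gamma_nk_n\longrightarrow\min_\Gamma\tr(M^\top\Gamma)+\inf_\pi\int k\,\dd\pi.
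\end{equation}

\smallskip\noindent\textbf{The lower bound.}
Take any couplings $\gamma_n$. By Lemma~\ref{lem:basic}, every subsequence has a further subsequence along which $\gamma_n/t_n$ converges vaguely on $\bbR^{d+d'}\setminus\{0\}$. Let $\pi$ be the restriction of the limit to $\{u\ne0,v\ne0\}$. It is admissible by Lemma~\ref{lem:short}(a). Since $k(u,0)=k(0,v)=0$, Lemma~\ref{lem:all}(b) gives, for all but countably many $r$,
\begin{equation}
\label{eq:far}
\frac1{t_n}\int_{B_r^c}k_n\,\dd\gamma_n\longrightarrow\int_{B_r^c}k\,\dd\pi.
\end{equation}
The second-moment matrix of $(u,v)$ under the restriction of $\gamma_n/t_n$ to $B_r$ is positive semidefinite. By Lemma~\ref{lem:short}(a), its diagonal blocks are asymptotically at most $a_r$ and $a'_r$. Take a limit point as $n\to\infty$ and then $r\downarrow0$. Its diagonal blocks are at most $a$ and $a'$, so its off-diagonal block is admissible. Together with~\eqref{eq:taylor} and~\eqref{eq:far}, this proves the lower bound in~\eqref{eq:inter}.

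\smallskip\noindent\textbf{The upper bound.}
Fix admissible $\Gamma$ and $\pi$. By dominated convergence we may suppose that $\pi$ has compact support in $\{u\ne0,v\ne0\}$. For $\eta\in(0,1)$, let $\sigma_\eta$ be the restriction of $(1-\eta)N(0,\Sigma_\Gamma)$ to the ball of radius $1/\eta$. We build a coupling from three pieces.

Lemmas~\ref{lem:short}(a) and~\ref{lem:sub} give measures $\gamma_n^J$, carried by a fixed compact subset of $\{u\ne0,v\ne0\}$, with marginals at most $\mu_n$ and $\mu_n'$, such that $\gamma_n^J/t_n\to\pi$. Lemmas~\ref{lem:short}(b) and~\ref{lem:sub} give measures $\gamma_n^G$, carried by a ball of radius $O(\sqrt{t_n})$, with marginals at most $\mu_n$ and $\mu'_n$, whose images under division by $\sqrt{t_n}$ converge to $\sigma_\eta$. Therefore
\begin{equation}
\label{eq:pieces}
t_n^{-1}\gamma_n^Jk_n\to\int k\,\dd\pi\qquad\text{and}\qquad t_n^{-1}\gamma_n^Gk_n\to\int u^\top Mv\,\dd\sigma_\eta.
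\end{equation}
For large $n$ the marginals of the two pieces have disjoint supports, so the marginals of their sum are still at most $\mu_n$ and $\mu'_n$. The unused parts $\rho_n$ and $\rho_n'$ of $\mu_n$ and $\mu_n'$ have the same mass $m_n$, and $m_n\ge\eta/2$ for large $n$. With $\gamma_n^R:=\rho_n\otimes\rho'_n/m_n$, the measure $\gamma_n^J+\gamma_n^G+\gamma_n^R$ is a coupling.

For every $s>0$ we have $\gamma_n^R(|u|>s,|v|>s)=O(t_n^2)$. Hence every vague limit point of $\gamma_n^R/t_n$ is carried by $\{u=0\}\cup\{v=0\}$. The argument for~\eqref{eq:far} shows that $\int_{B_r^c}k_n\,\dd\gamma_n^R=o(t_n)$ for all but countably many $r$. On $B_r$ we have $|k_n|\le C(|u|^2+|v|^2)$, where $C$ does not depend on $\eta$ or on small $r$. Subtracting the second moments of $\gamma_n^G$ from those in Lemma~\ref{lem:short}(a), we obtain
$$
\limsup_{n\to\infty}\frac{|\gamma_n^Rk_n|}{t_n}\le C\left(\tr a_r+\tr a'_r-\int(|u|^2+|v|^2)\,\dd\sigma_\eta\right).
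$$
The right-hand side tends to zero as $r\downarrow0$ and $\eta\downarrow0$, while the second limit in~\eqref{eq:pieces} tends to $\tr(M^\top\Gamma)$. This proves~\eqref{eq:inter}.
\end{proof}

\section{Coupling}
\label{sec:coupling}

We now couple the processes optimally over successive time steps of length $h$ and let $h\downarrow0$. A limit need not be Markov. We therefore record its optimality in a family of supermartingale conditions, which Lemma~\ref{lem:krylov} preserves.

\subsection{The supermartingale conditions}
For $t\in(0,1]$ choose $\gamma_{t,z}\in\Pi_t(z)$ attaining $W_t(z)$ and Borel in $z$ (see the selection theorem quoted in Appendix~\ref{app:krylov}). In the setting of the last sentence of Theorem~\ref{thm:yes}, we take $\gamma_{t,(x,x)}$ to be carried by the diagonal. For $g\in\cG$ put
$$
G_tg(z):=t^{-1}\left(\gamma_{t,z}g-g(z)\right).
$$
By Lemma~\ref{lem:all}(a), $|G_tg|\le C_g$ for a constant $C_g$. For $n\in\bbN$ define
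\begin{equation}
\label{eq:H}
H_ng(z):=(-C_g)\vee\sup_{t\in(0,1],\,\tilde z}\left\{G_tg(\tilde z)-nD(t,\tilde z;z)\right\}.
\end{equation}
By~\eqref{eq:e} and~\eqref{eq:D}, this is a bounded Lipschitz function of $(z,a(x),a'(y))$. Let $\cC(z)$ be as in Section~\ref{subsec:selection}, with
$$
\cS:=\{(g,H_ng):g\in\cG,\ n\in\bbN\}.
$$

\begin{lemma}
\label{lem:nonempty}
The set $\cC(z)$ is non-empty for every $z$. In the setting of the last sentence of Theorem~\ref{thm:yes}, $\cC((x,x))$ contains the coupling with $X=Y$.
\end{lemma}

\begin{proof}
For $h\in(0,1]$ construct a law $Q^h$ with $Z_0=z$ as follows. Given $\cF_{jh}$, draw $Z_{(j+1)h}$ from $\gamma_{h,Z_{jh}}$. Then fill in the two paths on $[jh,(j+1)h]$ using the conditional laws of the respective processes given their endpoints. Given $\cF_{jh}$, the process $X_{jh+\cdot}$ has law $\PP_{X_{jh}}$, and likewise for $Y$. So $Q^h$ is a coupling, and the martingale identities that define co-adaptedness hold at grid times.

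Write $[r]:=h\lfloor r/h\rfloor$. For grid times $s<t$ and bounded $\cF_s$-measurable $F\ge0$,
\begin{equation}
\label{eq:grid}
\EE^{Q^h}\left[F\left(g(Z_t)-g(Z_s)-\int_s^tG_hg(Z_{[r]})\,\dd r\right)\right]=0.
\end{equation}
By~\eqref{eq:H},
\begin{equation}
\label{eq:compare}
G_hg(Z_{[r]})\le H_ng(Z_r)+\min\left\{nD(h,Z_{[r]};Z_r),\,2C_g\right\}.
\end{equation}

\noindent\textbf{Claim.} For every $T$, $\int_0^T\EE^{Q^h}[D(h,Z_{[r]};Z_r)\wedge1]\,\dd r\to0$ as $h\downarrow0$.

It suffices to treat the terms involving $X$, whose law does not depend on $h$. For each path, $X_{[r]}\to X_r$ for almost every $r$. Let
$$
\Delta(s):=\int_0^T\EE_x\left[|a(X_{r+s})-a(X_r)|\wedge1\right]\dd r.
$$
Continuity of translations in $L^1$, applied path by path, gives $\Delta(s)\to0$ as $s\downarrow0$. For $r\ge h$,
$$
e_h(X_{[r]},a(X_r))\le|a(X_r)-a(X_{r-h})|\wedge1+e_h(X_{[r]},a(X_{r-h})).
$$
Since $r-h\le[r]$, the Markov property shows that the last term has expectation
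$$
\frac1h\int_{[r]}^{[r]+h}\EE_x\left[|a(X_s)-a(X_{r-h})|\wedge1\right]\dd s.
$$
Consequently $\int_0^T\EE_xe_h(X_{[r]},a(X_r))\,\dd r\le h+\Delta(h)+h^{-1}\int_0^{2h}\Delta(s)\,\dd s$, which proves the claim.

Let $h$ run through the numbers $1/m!$, so that every rational time is eventually a grid time, and take a weak limit point $Q$ of the laws $Q^h$. By~\eqref{eq:grid}, \eqref{eq:compare}, the claim and~\eqref{eq:lusin}, $Q$ satisfies all the inequalities~\eqref{eq:test}. Hence $Q\in\cC(z)$. For the last assertion, the same argument applies with every $Q^h$ equal to the coupling with $X=Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:yes}}
Lemmas~\ref{lem:nonempty} and~\ref{lem:krylov} give a strong Markov coupling with $\QQ_z\in\cC(z)$ for all $z$. In the setting of the last sentence of the theorem, take $f_1(x,y)=|x-y|\wedge1$ in Lemma~\ref{lem:krylov}. The minimum over $\cC((x,x))$ is then zero, so $X=Y$ a.s.\ under $\QQ_{(x,x)}$.

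Let $z$ be regular and let $c$ be $C^2$ near $z$. The second equality in~\eqref{eq:main} is Proposition~\ref{prop:transport} with $z_n=z$. Since $\EE^\QQ_z[c(Z_t)]\ge W_t(z)$, only an upper bound remains to be proved.

Fix $\varepsilon>0$ and take $g\in\cG$ from Lemma~\ref{lem:all}(c). Recall that $H_ng$ is a bounded Lipschitz function of the position and the two diffusion matrices. The regularity of $z$ and~\eqref{eq:super} therefore give, for every $n$,
\begin{equation}
\label{eq:upper}
\limsup_{t\downarrow0}\frac{\EE^\QQ_z[g(Z_t)]-g(z)}t\le\lim_{t\downarrow0}\frac1t\int_0^t\EE^\QQ_z[H_ng(Z_s)]\,\dd s=H_ng(z).
\end{equation}
Because $D(t,z;z)\to0$, the supremum in~\eqref{eq:H} is at least $-C_g$. We can thus choose $(t_n,z_n)$ such that
$$
-C_g\le H_ng(z)\le G_{t_n}g(z_n)-nD(t_n,z_n;z)+1/n.
$$
This forces $D(t_n,z_n;z)\le(2C_g+1)/n$. The plan $\gamma_{t_n,z_n}$ is optimal, so Lemma~\ref{lem:all}(c) and Proposition~\ref{prop:transport} yield
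$$
\limsup_{n\to\infty}H_ng(z)\le\limsup_{n\to\infty}G_{t_n}g(z_n)\le\lim_{n\to\infty}\frac{W_{t_n}(z_n)-c(z_n)}{t_n}+\varepsilon=\theta(z)+\varepsilon.
$$
Combine this with~\eqref{eq:upper}, and apply Lemma~\ref{lem:all}(c) to the law of $Z_t$ under $\QQ_z$. We obtain
$$
\limsup_{t\downarrow0}\frac{\EE^\QQ_z[c(Z_t)]-c(z)}t\le\theta(z)+2\varepsilon.
$$
Letting $\varepsilon\downarrow0$ completes the proof. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:rate}}
Statement (iii) implies (i) by the definition of $W_t$, and (i) implies (ii) by~\eqref{eq:main}. Assume (ii). By the moment bounds and the Markov property, $\EE^\QQ_z|Z_t|^2$ is locally bounded in $t$. Expanding the square gives
$$
\left|\EE^\QQ_{\tilde z}[c(Z_h)]-c(\tilde z)\right|\le C'h(1+|\tilde z|^2)\qquad\text{for all $\tilde z$ and $h\le1$.}
$$
Hence $m(t):=\EE^\QQ_z[c(Z_t)]$ is locally Lipschitz. By Lemma~\ref{lem:regular}, for almost every $t$ the point $Z_t$ is a.s.\ regular. The Markov property, \eqref{eq:main} and dominated convergence give $m'(t)=\EE^\QQ_z[\theta(Z_t)]\le-\kappa m(t)$ for almost every $t$, and (iii) follows. \hfill$\Box$

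\section{Counterexamples}
\label{sec:counter}

Throughout this section $c(x,y)=|x-y|^2$ on $\bbR^2\times\bbR^2$. Under a Markov coupling, $X$ and $Y$ are Markov processes in the joint filtration, and we use stochastic calculus in its usual augmentation. Both examples rely on the next lemma, which turns local optimality into a pathwise identity.

\begin{lemma}
\label{lem:rigid}
Let $\QQ$ be a Markov coupling, $O$ a Borel set and $z_0$ a point. Let $U_t=\phi(Z_t)-\phi(Z_0)+\beta t$ for a Borel function $\phi$ and a constant $\beta$. Suppose that:
\begin{enumerate}[(i)]
\item for $z\in O\cup\{z_0\}$, $U$ is a continuous $\QQ_z$-martingale with $\dd\langle U\rangle_t\le C\,\dd t$;
\item $\liminf_{t\downarrow0}t^{-1}\EE^\QQ_z[U_t^2]=0$ for all $z\in O$;
\item $\QQ_{z_0}[Z_s\in O]=1$ for almost every $s$.
\end{enumerate}
Then $U\equiv0$ a.s.\ under $\QQ_{z_0}$.
\end{lemma}

\begin{proof}
For $z\in O$ the function $v_h(z):=\EE^\QQ_z[U_h^2]$ is continuous in $h$. Work under $\QQ_{z_0}$ and let $q$ be the density of $\langle U\rangle$. For almost every $s$, the bounded quotients $(\langle U\rangle_{s+h}-\langle U\rangle_s)/h$ converge a.s.\ to $q_s$ as $h\downarrow0$. By the Markov property, their conditional expectations given $\cF_s$ are $v_h(Z_s)/h$. By dominated convergence, these tend a.s.\ to $\EE[q_s|\cF_s]$ as $h\downarrow0$ through the rationals, and hence through the reals. By (ii) and (iii) the limit is zero. Thus $\langle U\rangle\equiv0$.
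\end{proof}

\subsection{A martingale that switches between diffusion and jumps}
We prove Theorem~\ref{thm:no}(a). In the example, the first coordinate determines whether the second one diffuses or jumps. Within one filtration a continuous martingale cannot be correlated with a purely discontinuous one. This is also the mechanism in~\cite[Lemma~2.3]{JM}, where a Markov chain and a Brownian motion in a common filtration are shown to be independent.

\subsubsection{The process}
Choose a smooth function $\delta:\bbR\to[0,1]$ that vanishes exactly on $[0,1]$ and satisfies $\delta(1-s)=\delta(s)$. Let $B$ and $\tilde B$ be Brownian motions and $N$ a Poisson random measure on $\bbR_+\times\bbR$ with Lebesgue intensity, all independent. Denote by $\tilde N$ the compensated measure. Put $X^{(1)}_t:=x_1+B_t/2$, $\delta_t:=\delta(X^{(1)}_t)$ and
\begin{equation}
\label{eq:example}
X^{(2)}_t:=x_2+\int_0^tI_{\{\delta_s=0\}}\,\dd\tilde B_s+\int_0^t\!\int_\bbR\delta_s\sgn(\xi)I_{\{2\delta_s^2|\xi|\le1\}}\,\tilde N(\dd s,\dd\xi).
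\end{equation}
While $\delta_t>0$, the second coordinate jumps by each of $\pm\delta_t$ at rate $1/(2\delta_t^2)$. In all cases $\langle X^{(2)}\rangle_t=t$.

Given $B$, the increment $X^{(2)}_t-x_2$ has characteristic function
$$
\lambda\mapsto\exp\left(-\int_0^t\frac{1-\cos(\delta_s\lambda)}{\delta_s^2}\,\dd s\right),
$$
where the integrand is read as $\lambda^2/2$ when $\delta_s=0$. The integrand is continuous in $\delta_s$, so the law of $X_t$ is weakly continuous in $x$. Together with $\EE_x|X_t-x|^2=5t/4$, this shows that $X$ is Feller. By It\^o's formula, $C_c^2$ lies in the domain of the generator and
$$
Af(x)=\frac18\,\partial_1^2f(x)+\frac12\int_{-1}^1(1-|s|)\,\partial_2^2f\left(x_1,x_2+s\delta(x_1)\right)\dd s.
$$
So $X$ is of L\'evy type and $A$ maps $C_c^\infty$ into itself. The diffusion matrix is diagonal, with entries $1/4$ and $I_{[0,1]}(x_1)$, so every $x$ with $x_1\notin\{0,1\}$ is regular. The conditional fourth cumulant of $X^{(2)}_t$ is $\int_0^t\delta_s^2\,\dd s\le t$. Hence $\EE_x|X_t-x|^4=O(t)$ uniformly in $x$, and~\eqref{eq:tail} holds.

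\subsubsection{Local optimality forces the first coordinates to move together}
Suppose that $\QQ$ solves Problem~\textbf{(M)} for two copies of $X$. Let
$$
O:=\{z:x_1,y_1\notin\{0,1\}\},\qquad U_t:=X^{(1)}_t-Y^{(1)}_t-\big(X^{(1)}_0-Y^{(1)}_0\big),
$$
and $c_2(x,y):=(x_2-y_2)^2$. Formula~\eqref{eq:theta} gives the same value $\theta(z)$ for $c$ and for $c_2$. Indeed, the diffusion matrices are diagonal, the first coordinate does not jump, and its net contribution is $\frac14+\frac14-\frac12=0$. For $z\in O$, Proposition~\ref{prop:transport} applied to $c_2$ yields
$$
\EE^\QQ_z[c(Z_t)]-c(z)=\EE^\QQ_z[U_t^2]+\EE^\QQ_z[c_2(Z_t)]-c_2(z)\ge\EE^\QQ_z[U_t^2]+t\theta(z)+o(t).
$$
The Markov coupling of Theorem~\ref{thm:yes} achieves $t\theta(z)+o(t)$. So~\eqref{eq:locopt} gives condition (ii) of Lemma~\ref{lem:rigid}. Conditions (i) and (iii) hold because the first coordinates are scaled Brownian motions. Hence $U\equiv0$ from every starting point.

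\subsubsection{The contradiction}
Start from $z_0=((0,0),(1,0))$, so that $Y^{(1)}=X^{(1)}+1$ under $\QQ_{z_0}$. The continuous parts of $[X^{(2)}]$ and $[Y^{(2)}]$ have densities $I_{[0,1]}(X^{(1)}_t)$ and $I_{[-1,0]}(X^{(1)}_t)$, so they are mutually singular. By the Kunita--Watanabe inequality, $[X^{(2)},Y^{(2)}]$ has no continuous part.

Let $\zeta$ be the exit time of $X^{(1)}$ from $(-1,1)$. Up to time $\zeta$, at least one of $\delta(X^{(1)})$ and $\delta(Y^{(1)})$ is zero, so there are no common jumps. Thus $[X^{(2)},Y^{(2)}]=0$ on $[0,\zeta]$, and another use of the Kunita--Watanabe inequality gives
$$
\left|\EE^\QQ_{z_0}\big[X^{(2)}_tY^{(2)}_t\big]\right|\le\EE^\QQ_{z_0}[t-t\wedge\zeta]=o(t).
$$
Therefore
\begin{equation}
\label{eq:two}
\EE^\QQ_{z_0}[c(Z_t)]-c(z_0)=2t+o(t).
\end{equation}

Now let $\tilde\QQ$ be the Markov coupling in which $X$ is driven by $(B,\tilde B,N)$ and $Y$ by $(-B,\tilde B,N)$, from every starting point. From $z_0$ we have $Y^{(1)}=1-X^{(1)}$, and so $\delta(Y^{(1)})=\delta(X^{(1)})$. By~\eqref{eq:example}, $Y^{(2)}=X^{(2)}$. Hence $c(Z_t)=(B_t-1)^2$ and
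\begin{equation}
\label{eq:one}
\EE^{\tilde\QQ}_{z_0}[c(Z_t)]-c(z_0)=t.
\end{equation}
Equations~\eqref{eq:two} and~\eqref{eq:one} contradict~\eqref{eq:locopt} at $z_0$. This proves Theorem~\ref{thm:no}(a). \hfill$\Box$

\subsection{A diffusion with no optimal Feller coupling}
We prove Theorem~\ref{thm:no}(b). Here $X_t=x\exp(B_t-t/2)$. Under a Markov coupling started from non-zero $x$ and $y$ we have $Y_t=y\exp(V_t-t/2)$, where
$$
B_t=\log(|X_t|/|x|)+t/2\qquad\text{and}\qquad V_t=\log(|Y_t|/|y|)+t/2
$$
are Brownian motions in the joint filtration. The choices $V=B$ and $V=-B$ define two Feller couplings. Since $\exp(B_t-t/2)-1-B_t$ has $L^2$-norm $O(t)$, every Markov coupling satisfies
$$
\EE_z[c(Z_t)]=(|x|^2+|y|^2)e^t-2(x\cdot y)\left(1+\EE_z[B_tV_t]\right)+o(t).
$$
On the set $O_\pm:=\{\pm\,x\cdot y>0\}$, its expected cost therefore exceeds that of the coupling $V=\pm B$ by
$$
|x\cdot y|\,\EE_z\left[(B_t\mp V_t)^2\right]+o(t).
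$$

Suppose that $\QQ$ solves Problem~\textbf{(F)}. The process $Z$ never leaves $O_\pm$ when started there, so Lemma~\ref{lem:rigid} applies to $U=B\mp V$. It gives $V=\sgn(x\cdot y)B$ on $O_+\cup O_-$, a planar version of the sign rule in the generalised synchronous coupling of~\cite{JM}. Take non-zero orthogonal $x$ and $y$. As the starting point tends to $(x,y)$ from $O_+$ or from $O_-$, the law of $Z_1$ tends to that of $(xe^{B_1-1/2},ye^{B_1-1/2})$ or of $(xe^{B_1-1/2},ye^{-B_1-1/2})$, respectively. These two laws differ, so $\QQ$ is not Feller. \hfill$\Box$

\appendix
\section{Proofs of Lemmas~\ref{lem:sub} and~\ref{lem:krylov}}
\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:sub}}
Fix compact neighbourhoods, in $U$ and $U'$, of the two projections of the support of $\pi$. Within them, cover the projections by finite disjoint families $(C_i)$ and $(C'_j)$ of Borel sets of diameter at most $\varepsilon$, whose boundaries are null for $\lambda$ and $\lambda'$ respectively. Discard the sets of measure zero. Let $\kappa_n$ be the minimum of $1$ and all the ratios $\lambda_n(C_i)/\lambda(C_i)$ and $\lambda'_n(C'_j)/\lambda'(C'_j)$. Then $\kappa_n\to1$. For large $n$ put
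$$
\pi_n^\varepsilon:=\kappa_n\sum_{i,j}\pi(C_i\times C'_j)\,\frac{\lambda_n|_{C_i}}{\lambda_n(C_i)}\otimes\frac{\lambda'_n|_{C'_j}}{\lambda'_n(C'_j)}.
$$
The marginals of $\pi_n^\varepsilon$ are at most $\lambda_n$ and $\lambda_n'$, and $\pi_n^\varepsilon(C_i\times C'_j)\to\pi(C_i\times C'_j)$ for all $i,j$. It remains to let $\varepsilon=\varepsilon_n$ decrease to zero slowly enough. \hfill$\Box$

\subsection{Proof of Lemma~\ref{lem:krylov}}
\label{app:krylov}
The argument is Krylov's~\cite{Krylov}; see also~\cite[Ch.~12]{SV}. We use the following selection theorem~\cite{BP}. Suppose that a Borel subset of a product of two Polish spaces has non-empty compact sections, and that a Borel function on it is lower semicontinuous on each section. Then a minimiser in each section can be chosen in a Borel way. In particular the minimum and the set of minimisers are Borel.

For a law $Q$ and a bounded $(\cF_t)$-stopping time $\tau$, let $Q^\tau$ be the conditional law of $Z_{\tau+\cdot}$ given $\cF_\tau$. Call a family of non-empty compact sets $\cD(z)\subset\cC(z)$ \textit{stable} if its graph is Borel and, for all $z$, all $Q\in\cD(z)$ and all such $\tau$:
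\begin{enumerate}[(a)]
\item $Q^\tau\in\cD(Z_\tau)$ a.s.;
\item replacing $Q^\tau$ by any $\cF_\tau$-measurable choice from $\cD(Z_\tau)$ produces a law in $\cD(z)$.
\end{enumerate}

The family $\cC$ is stable. To see this, note that the martingale problem for the full generator of a Feller process is well posed~\cite[Thm.~4.4.1]{EK}. So $\cC(z)$ is described by the condition $Z_0=z$ and countably many inequalities~\eqref{eq:test}, and its graph is Borel. Each process $S$ appearing in these inequalities is right-continuous and bounded on bounded time intervals, and $S_{\tau+t}-S_\tau$ is $S_t-S_0$ evaluated on the shifted path. By optional sampling, $S$ is a supermartingale if and only if both $S_{\cdot\wedge\tau}$ and $S_{\tau+\cdot}-S_\tau$ are. This gives (a) and (b).

Let $\cD$ be stable, let $\lambda>0$, and let $f$ be bounded and continuous. Put $J(Q):=\EE^Q\int_0^\infty e^{-\lambda t}f(Z_t)\,\dd t$. Let $v(z)$ be the minimum of $J$ on $\cD(z)$ and $\cD^*(z)$ the set of minimisers. For $Q\in\cD^*(z)$,
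$$
v(z)=\EE^Q\left[\int_0^\tau e^{-\lambda t}f(Z_t)\,\dd t+e^{-\lambda\tau}J(Q^\tau)\right],
$$
and $J(Q^\tau)\ge v(Z_\tau)$ by (a). If this inequality were strict with positive probability, then (b), applied to a Borel selection from $\cD^*$, would produce a law in $\cD(z)$ with cost below $v(z)$. Hence $Q^\tau\in\cD^*(Z_\tau)$ a.s., which is the Bellman principle. The same identity shows that (b) holds for $\cD^*$. So $\cD^*$ is stable.

Apply this step successively to a sequence of pairs $(\lambda_j,f_j)$ that begins with $(1,f_1)$ and contains every pair consisting of a positive rational and a member of a fixed countable dense subset of $C_0$. The intersection $\cD_\infty(z)$ of the resulting sets is non-empty and compact, has a Borel graph and satisfies (a). By uniqueness of Laplace transforms and right-continuity, all its members give the same law to $Z_t$, for every $t$. Let $\QQ_z\in\cD_\infty(z)$ be a Borel selection. Property (a) now gives
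$$
\EE^\QQ_z[f(Z_{\tau+t})\,|\,\cF_\tau]=\EE^\QQ_{Z_\tau}[f(Z_t)]
$$
for all bounded Borel $f$, which is the strong Markov property. \hfill$\Box$

\end{document}
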